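# The giant component of random intersection graphs with communities, by coupon collecting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad, Komjáthy and Vadon determined the size of the giant component in the random intersection graph with communities, and in the underlying bipartite configuration model. We give a short, self-contained proof of both theorems under the original first-moment hypotheses. The graph is built from two lists of independent uniform half-edges, one for each side. The total number of entries read is exactly a coupon collector's waiting time, and this is all we need to know about the pace of the exploration. The only concentration tool is Chebyshev's inequality.

## 1. The theorems

For each $n$ we are given a set $L$ of $N$ left vertices and a set $R$ of $M$ right vertices, with $N\to\infty$ as $n\to\infty$. Each vertex has a prescribed degree, at least $1$, and the degrees on each side sum to $h$. Write $L_k$ and $R_k$ for the sets of vertices of degree $k$. Give each vertex as many half-edges as its degree, and match the left half-edges to the right half-edges uniformly at random. The resulting multigraph $B$ is the *bipartite configuration model*.

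Suppose also that each right vertex, or *community*, carries a connected graph whose vertices are its half-edges. For every edge $\{y,y'\}$ of these graphs, join the left vertices matched to $y$ and $y'$. The resulting multigraph on $L$ is the *random intersection graph with communities* (RIGC).

**Hypotheses.** There are probability distributions $(p_k)_{k\ge1}$ and $(q_k)_{k\ge1}$, with finite means $\lambda$ and $\mu$, such that
$$
\frac{|L_k|}{N}\to p_k,\qquad \frac{|R_k|}{M}\to q_k,\qquad \frac hN\to\lambda,\qquad \frac hM\to\mu,\qquad p_2+q_2<2 .
$$

Define the probability generating functions
$$
f(z)=\frac1\lambda\sum_k kp_kz^{k-1},\qquad g(z)=\frac1\mu\sum_k kq_kz^{k-1},
$$
and put $\nu=f'(1)g'(1)\in[0,\infty]$, where $0\cdot\infty=0$. Let $\alpha$ be the smallest solution of $g(f(z))=z$ in $[0,1]$. Let $\beta=f(\alpha)$, so that $\alpha=g(\beta)$. Finally, put
$$
\xi=1-\sum_kp_k\alpha^k,\qquad \zeta=1-\alpha\beta .
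$$
In the notation of [1], $\alpha=\eta_l$, $\beta=\eta_r$, $\xi=\xi_l$ and $\nu=\mathbb E[\widetilde D^l]\,\mathbb E[\widetilde D^r]$. We write "whp" for "with probability tending to $1$".

**Theorem 1** ([1, Theorem 2.6]). *The largest and second largest components $\mathcal C_1,\mathcal C_2$ of the RIGC satisfy*
$$
|\mathcal C_1|/N\xrightarrow{\mathbb P}\xi,\qquad |\mathcal C_2|/N\xrightarrow{\mathbb P}0 .
$$
*Moreover, $\xi>0$ if and only if $\nu>1$.*

**Theorem 2** ([1, Theorem 2.11 and Corollary 2.12]). *If $\nu>1$ then $\alpha,\beta<1$; otherwise $\alpha=\beta=1$. Let $C$ be a component of $B$ with the most edges. Then $C$ has $\zeta h+o_{\mathbb P}(h)$ edges, and the largest number of edges in any other component is $o_{\mathbb P}(h)$. For every $k$,*
$$
\frac{|C\cap L_k|}{N}\xrightarrow{\mathbb P}p_k(1-\alpha^k),\qquad
\frac{|C\cap R_k|}{M}\xrightarrow{\mathbb P}q_k(1-\beta^k),
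$$
*and*
$$
\frac{|C\cap L|}{N}\xrightarrow{\mathbb P}\xi,\qquad
\frac{|C\cap R|}{M}\xrightarrow{\mathbb P}1-\sum_kq_k\beta^k .
$$

## 2. Earlier proofs, and what is new

For ordinary random graphs with given degrees, the giant component theorem is due to Molloy and Reed [2]. Janson and Luczak [3] gave a simpler proof by a continuous-time exploration. Bollobás and Riordan [4] combined a branching process approximation with sprinkling. Van der Hofstad [5] combined local convergence with a separate argument that large neighbourhoods are connected to one another.

The bipartite threshold was predicted by Newman, Strogatz and Watts [6]. Gamarnik and Misra [7] found the threshold and the size of the giant for multipartite graphs, and Maitra [8] recently treated its existence without their irreducibility assumption. Both papers assume convergent second moments. The only proof I know of Theorems 1 and 2 as stated is that of [1], which adapts [3].

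**The theorems are not new; the proof is.** From Janson and Luczak I take three ideas: generating the exploration from independent random variables, studying the times at which components end, and starting components at random half-edges.

The exploration in [1] is asymmetric and has a single clock, and most of the work goes into computing its trajectory. Here each side has its own clock, and neither clock is computed. We show only that their sum is a coupon collector's waiting time, which gives identity (2) below. A two-variable inequality, Lemma 4, shows that this suffices. The savings are as follows.

| In [1] | Here |
|---|---|
| A death process with instantaneous jumps, analysed through hitting times, a martingale, a size-biased reordering and an inverse generating function (§3.3, Appendix B) | Identity (2), proved in one paragraph |
| A running-infimum bound on the effect of restarts (Lemma 3.4), then arguments for the end of the giant, for uniqueness, and for $\nu\le1$ | One stopping time $\tau$ |
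| A perturbation to create vertices of degree one (Claim 3.8) | Not needed |

The last two simplifications also apply to the proof in [3]. Unlike proofs along the lines of [4, 5], ours needs no branching process, local limit or merging argument. No result from these papers is used below.

## 3. Two elementary lemmas

**Lemma 3 (occupancy).** *Fix $k\ge1$ and $c\ge0$. In a set of size $h\to\infty$, take $ch+o(h)$ disjoint subsets of size $k$. Draw independent uniform samples from the set, and let $U(i)$ be the number of these subsets missed by the first $i$ samples. Then*
$$
\sup_{i\ge0}\,\bigl|U(i)/h-ce^{-ki/h}\bigr|\xrightarrow{\mathbb P}0 .
$$

*Proof.* One subset is missed with probability $(1-k/h)^i$. Two are both missed with probability $(1-2k/h)^i\le(1-k/h)^{2i}$. Hence $\operatorname{Var}U(i)\le h$, and Chebyshev's inequality gives $U(\lfloor sh\rfloor)/h\xrightarrow{\mathbb P}ce^{-ks}$ for each fixed $s\ge0$. Both sides are nonnegative and nonincreasing in $s$, and the limit is continuous and vanishes at infinity. So, to any prescribed accuracy, uniform convergence follows from convergence at finitely many values of $s$. ∎

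**Lemma 4.** *If $\nu>1$ then $\alpha,\beta<1$; otherwise $\alpha=\beta=1$. For $a,b\in[0,1]$:*

(i) *if $\alpha\beta<ab<1$, then $\min\{af(a),\,bg(b)\}<ab$;*

(ii) *if $0<ab<\alpha\beta$, then $\max\{af(a),\,bg(b)\}>ab$.*

*Proof.* The function $\varphi=g\circ f$ is a probability generating function with $\varphi'(1)=\nu$. It is not the identity. If it were, then $f(0)=g(0)=0$, so $z=g(f(z))\le f(z)\le z$ on $[0,1]$. Then $f$ and $g$ would both be the identity, that is, $p_2=q_2=1$.

Thus $\varphi$ is either strictly convex or affine with slope less than $1$. Since $\varphi(0)\ge0$ and $\varphi(1)=1$, we have
$$
\varphi(z)>z\ \text{ on }[0,\alpha),\qquad \varphi(z)<z\ \text{ on }(\alpha,1),
$$
and $\alpha<1$ exactly when $\nu>1$. Also $\alpha=1$ if and only if $\beta=1$, because $\beta=f(\alpha)$ and $\alpha=g(\beta)$.

(i) Suppose the conclusion fails. Then $b\le f(a)$ and $a\le g(b)\le\varphi(a)$. Since $\alpha<1$ here, either $a\le\alpha$ or $a=1$. If $a\le\alpha$, then $b\le\beta$ and $ab\le\alpha\beta$. If $a=1$, then $g(b)=1$. As $g(\beta)=\alpha<1$, the function $g$ is nonconstant, hence strictly increasing, so $b=1$ and $ab=1$. Both cases contradict the assumption.

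(ii) Suppose the conclusion fails. Then $f(a)\le b$ and $\varphi(a)\le g(b)\le a$. Hence $a\ge\alpha$ and $b\ge f(\alpha)=\beta$, contradicting $ab<\alpha\beta$. ∎

## 4. Proof of Theorem 2

The first assertion is part of Lemma 4. For later use, note that
$$
\frac1h\sum_{k>K}k|L_k|=1-\frac1h\sum_{k\le K}k|L_k|\longrightarrow\frac1\lambda\sum_{k>K}kp_k , \tag{1}
$$
and that this limit is arbitrarily small for large $K$. The same holds on the right. In particular, any $o(h)$ vertices carry only $o(h)$ half-edges.

### Step 1. Building the graph from two lists

Take the following three objects, independently:

- an infinite list of independent uniform left half-edges;
- an infinite list of independent uniform right half-edges;
- a uniformly random ordering $\prec$ of the left half-edges.

We form the $h$ edges one at a time, and *time $t$* is the moment when $t$ edges have been formed. A half-edge is *free* until it is paired. A vertex is *fresh* if all its half-edges are free. Time $t$ is a *break* if every free half-edge belongs to a fresh vertex. At each time $t<h$ we do the following.

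1. **Choose a free half-edge $x$.** If $t$ is not a break, choose $x$ at a vertex that is not fresh, on either side (say the first such half-edge in a fixed enumeration). If $t$ is a break, let $x$ be the $\prec$-first free left half-edge, and call its vertex a *root*.
2. **Find its partner.** Read the list for the side opposite to $x$, resuming where we last stopped, until a free half-edge appears. Pair it with $x$.

Given the past, the unread entries of both lists are still independent and uniform. So the partner of $x$ is uniform among the $h-t$ free half-edges on the opposite side. Given $\prec$, every matching therefore has probability $1/h!$. Thus we have constructed $B$, and $B$ is independent of $\prec$.

Times $0$ and $h$ are breaks. The edges formed between two consecutive breaks make up exactly one component.

Let $m=\lceil\sqrt h\,\rceil$, and let $\tau$ be the first break at which the $\prec$-first $m$ left half-edges are all paired. At most $m$ roots are chosen before time $\tau$. Moreover,

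$(\ast)$ *whp, every component with at least $h^{2/3}$ edges is complete by time $\tau$.*

Indeed, there are at most $h^{1/3}$ such components. Given $B$, each of them avoids those $m$ half-edges with probability at most $(1-h^{-1/3})^m\le\exp(-h^{1/6})$.

### Step 2. The two clocks add up

Let $i_t$ and $j_t$ be the numbers of entries read from the left and right lists by time $t$, and put
$$
a_t=e^{-i_t/h},\qquad b_t=e^{-j_t/h}.
$$
From now on, all $o_{\mathbb P}$ terms are uniform in $t$.

At time $t$, both sides have exactly $h-t$ free half-edges. So, whichever list is used next, the number of entries read is geometric with success probability $(h-t)/h$, independently of the past. Hence the sequence $(i_t+j_t)_{t\le h}$ has the same law as $(T_t)_{t\le h}$, where $T_t$ is the number of uniform samples from $h$ coupons needed to see $t$ different ones. After $T_t$ samples, exactly $h-t$ coupons have been missed. Lemma 3 with $k=c=1$ therefore gives
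$$
\boxed{\,a_tb_t=1-t/h+o_{\mathbb P}(1).\,} \tag{2}
$$

### Step 3. Two inequalities

Call a vertex *unseen* at time $t$ if none of its half-edges is among the entries read so far. Let $u_k(t)$ and $v_k(t)$ count the unseen vertices in $L_k$ and $R_k$. Lemma 3 is uniform in $i$, so it applies at the random positions $i_t$ and $j_t$. For each $k$ it gives
$$
u_k(t)/N=p_ka_t^k+o_{\mathbb P}(1),\qquad v_k(t)/M=q_kb_t^k+o_{\mathbb P}(1). \tag{3}
$$
Multiply by $k$ and sum, using (1) for the tails:
$$
\frac1h\sum_kku_k(t)=a_tf(a_t)+o_{\mathbb P}(1),\qquad
\frac1h\sum_kkv_k(t)=b_tg(b_t)+o_{\mathbb P}(1). \tag{4}
$$

Every entry that has been read is paired, so **every fresh vertex is unseen**. A vertex other than a root gets its first edge when one of its half-edges is read, so **every unseen vertex is fresh or a root**.

At a break, all $h-t$ free half-edges on each side belong to fresh vertices, and hence to unseen ones. By (2) and (4),
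$$
\min\{a_tf(a_t),\,b_tg(b_t)\}\ge a_tb_t-o_{\mathbb P}(1)\qquad\text{at all breaks }t. \tag{5}
$$
At any time, the fresh vertices on each side carry at most $h-t$ half-edges. Up to time $\tau$ there are at most $m$ roots, and by (1) they carry $o(h)$ half-edges. So (2) and (4) also give
$$
\max\{a_tf(a_t),\,b_tg(b_t)\}\le a_tb_t+o_{\mathbb P}(1)\qquad\text{for all }t\le\tau. \tag{6}
$$

### Step 4. Counting edges

By compactness, each strict inequality in Lemma 4 holds with a fixed positive margin when $ab$ is confined to a compact subinterval of the stated range. Recall that $\zeta=1-\alpha\beta$. In view of (2), we obtain two conclusions.

**(a)** By (5) and Lemma 4(i), for each $\varepsilon>0$, whp there is no break in $[\varepsilon h,(\zeta-\varepsilon)h]$.

**(b)** By (6) and Lemma 4(ii), for each $s\in(\zeta,1)$, whp the time $t=\lfloor sh\rfloor$ comes after $\tau$. Hence $\tau\le\zeta h+o_{\mathbb P}(h)$. This bound is trivial if $\zeta=1$.

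If $\zeta=0$, then (b) and $(\ast)$ show that $C$ has $o_{\mathbb P}(h)$ edges, and hence $o_{\mathbb P}(h)$ vertices. Since $\alpha=\beta=1$, this proves the theorem in that case.

Suppose $\zeta>0$, and take consecutive breaks $\sigma\le\zeta h/2<\sigma'$. By (a), the component formed between them has at least $\zeta h-o_{\mathbb P}(h)$ edges. By $(\ast)$, it is whp complete by time $\tau$. By (b), it therefore has $\zeta h+o_{\mathbb P}(h)$ edges, and
$$
\tau/h\xrightarrow{\mathbb P}\zeta .
$$
The other components formed by time $\tau$ have $o_{\mathbb P}(h)$ edges in total. Whp, each later component has fewer than $h^{2/3}$ edges. So the component we found is whp $C$, and both claims about edges are proved.

### Step 5. Counting vertices

Since $\tau$ is a break, both (5) and (6) apply at $t=\tau$. Together with (2), they give
$$
a_\tau f(a_\tau)\xrightarrow{\mathbb P}\alpha\beta=\alpha f(\alpha),\qquad
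b_\tau g(b_\tau)\xrightarrow{\mathbb P}\alpha\beta=\beta g(\beta).
$$
The functions $zf(z)$ and $zg(z)$ are continuous and strictly increasing on $[0,1]$. Hence $a_\tau\xrightarrow{\mathbb P}\alpha$ and $b_\tau\xrightarrow{\mathbb P}\beta$.

By Step 4, the vertices outside $C$ are those that are fresh at time $\tau$, with $o_{\mathbb P}(h)$ exceptions. The fresh vertices are the unseen ones, with at most $m$ exceptions. So (3) gives
$$
|L_k\setminus C|/N\xrightarrow{\mathbb P}p_k\alpha^k,\qquad
|R_k\setminus C|/M\xrightarrow{\mathbb P}q_k\beta^k ,
$$
which are the claimed limits for each degree. We may sum these limits over $k$, because at most $h/K$ vertices on each side have degree above $K$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

The community graphs are connected, so two left vertices are connected in the RIGC exactly when they are connected in $B$. The components of the RIGC thus have vertex sets $C'\cap L$, where $C'$ runs over the components of $B$.

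Each $C'$ has at most as many vertices on either side as it has edges, and $h=O(N)$. By Theorem 2, one component of the RIGC therefore has $\xi N+o_{\mathbb P}(N)$ vertices, while the largest of the others has $o_{\mathbb P}(N)$. This gives both limits. Finally, $\xi>0$ if and only if $\alpha<1$, that is, if and only if $\nu>1$. ∎

**Remarks.**

1. In [1], the components of $B$ are ranked by vertices rather than edges. This makes no difference. If $\nu>1$, then $C$ is whp the largest in both senses. If $\nu\le1$, all components are of sublinear size in both senses.
2. The proof covers infinite second moments, the critical case $\nu=1$, and the case $p_1=q_1=0$ without modification. It does not use the assumption in [1] that the frequencies of the individual community graphs converge.
3. The theorems extend to random parameters that satisfy the hypotheses in probability, as in [1, Remark 2.5]. Every subsequence has a further subsequence along which the hypotheses hold almost surely. Apply the theorems conditionally along it, and use bounded convergence.
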